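\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Riesz polarization and best covering]{A short proof that Riesz polarization tends to best covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reznikov, Saff and Volberg proved that the $s$-th root of the asymptotic Riesz $s$-polarization constant of a $d$-dimensional set tends, as $s\to\infty$, to the reciprocal of its asymptotic best covering constant. We give a one-page proof that uses no information about optimal configurations: we add $k$ well-spaced points to an arbitrary configuration and sum its potential over them. The proof covers all the sets in the original theorem and gives a rate of convergence. Separately, we obtain weak separation and optimal covering of Chebyshev points on all convex bodies in $\R^d$ and $\Sd$ from a single computation. For caps larger than a hemisphere we obtain these last two properties only up to logarithmic factors.
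\end{abstract}

\maketitle

\section{Introduction}

Let $A\subset\R^\ell$ be an infinite compact set and let $s>0$. An {\it $N$-point configuration} is a multiset $\omega_N=\{x_1,\ldots,x_N\}\subset A$. Its potential and its polarization are
$$
U(y;\omega_N):=\sum_{j=1}^N\frac1{|y-x_j|^s},\qquad P_s(A;\omega_N):=\min_{y\in A}U(y;\omega_N).
$$
The largest value of $P_s(A;\omega_N)$ is the {\it polarization (or Chebyshev) constant} $\PP_s(A;N)$, and configurations attaining it are called {\it optimal}. The {\it covering radius} of $\omega_N$ and the {\it best covering radius} of $A$ are
$$
\rho_A(\omega_N):=\max_{y\in A}\min_{x\in\omega_N}|y-x|,\qquad \rho_A(N):=\min_{\omega_N\subset A}\rho_A(\omega_N).
$$
We write $B(z,r)$ for an open ball and $\HH_d$ for Hausdorff measure with $\HH_d([0,1]^d)=1$.

The order of growth of $\PP_s(A;N)$ for $s>d$ was found by Erd\'elyi and Saff \cite{ES}. The leading term is due to Borodachov, Hardin, Reznikov and Saff \cite[Theorem 2.2]{BHRS}.

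\begin{theorem}\label{thBHRS}
For every $s>d$ there is a constant $\sigma_{s,d}\in(0,\infty)$ with the following property. If $A$ is a compact subset of a $d$-dimensional $C^1$ manifold in $\R^\ell$, $\HH_d(A)>0$, and the relative boundary of $A$ has $\HH_d$-measure zero, then
$$
\lim_{N\to\infty}\frac{\PP_s(A;N)}{N^{s/d}}=\frac{\sigma_{s,d}}{\HH_d(A)^{s/d}}.
$$
\end{theorem}

This theorem concerns a fixed $s$. It defines the constant we study, and it is the only result from the literature on which our proofs depend.

The behavior of $\sigma_{s,d}$ as $s\to\infty$ was determined by Reznikov, Saff and Volberg \cite[Theorem 2.8]{RSV}. For strongly convex bodies, the cube, the sphere and spherical caps, they showed that
\begin{equation}\label{limit}
\lim_{s\to\infty}\left(\frac{\sigma_{s,d}}{\HH_d(A)^{s/d}}\right)^{1/s}
=\lim_{s\to\infty}\left(\lim_{N\to\infty}\frac{\PP_s(A;N)}{N^{s/d}}\right)^{1/s}
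=\frac1{\lim_{N\to\infty}N^{1/d}\rho_A(N)}.
\end{equation}
Their proof has three stages. Optimal configurations are first shown to be weakly separated, by a perturbation argument carried out for each type of set. Weak separation then gives a bound on their covering radius, and the two facts together give \eqref{limit}. Hardin, Petrache and Saff \cite{HPS} later proved weak separation for the unconstrained problem, in which the points may leave $A$. Anderson, Reznikov, Vlasiuk and White \cite{ARVW} extended \eqref{limit}, for that problem and with upper and lower limits in $N$, to all compact sets with $\HH_d(A)>0$. They too deduce it from a bound on the covering radius of optimal configurations.

Our main observation is that \eqref{limit} needs neither separation nor a covering bound. A configuration with large polarization may have large holes, but it cannot have many of them, and filling a few holes does not affect the asymptotics. Counting the holes requires only the following property.

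\begin{defin}
A set $A$ is {\it $d$-homogeneous} with constant $D\ge1$ if, whenever $0<r\le R$, each subset of $A$ of diameter at most $R$ can be covered by at most $D(R/r)^d$ sets of diameter less than $r$. For $s>d$ we then put
$$
C_s:=\frac{4^dD}{1-2^{d-s}}.
$$
\end{defin}

Subdividing a cube shows that $\R^d$ is $d$-homogeneous. The property passes to subsets, bi-Lipschitz images and finite unions. Hence it holds for every set in Theorem \ref{thBHRS}.

We also revisit the separation and covering results of \cite{RSV}, which are of independent interest. There the sets will be as follows.

\begin{defin}
Let $X$ be $\R^d$ or the unit sphere $\Sd\subset\R^{d+1}$. By a {\it body} we mean a compact subset of $X$ with nonempty interior in $X$. A body is {\it convex} if it is an intersection of closed half-spaces of $\R^d$, or of closed hemispheres of $\Sd$. We count $\Sd$ itself as convex.
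\end{defin}

Thus polytopes and caps no larger than a hemisphere are convex bodies. The separation argument uses the next fact, which for $s>d$ and for $d-1\le s<d$ goes back to \cite[Proposition 1.5]{RSV}; for the sphere see also \cite{KSS,BDS,BKMS}. We include a proof in Section \ref{sechole}.

\begin{prop}\label{hole}
Suppose that $A$ is a body and $s>d$, or that $A=\Sd$ and $\max\{0,d-2\}<s<d$. There is a constant $c_s\in(0,1]$ such that, for every $\omega_N\subset A$ and every point $y^*$ minimizing $U(\cdot\,;\omega_N)$ on $A$,
$$
|y^*-x|\ge c_sN^{-1/d},\qquad x\in\omega_N.
$$
For $s\ge d+1$ the constant can be taken independent of $s$.
\end{prop}

Section \ref{secmain} contains the statements of our results. The limit \eqref{limit} is proved in Section \ref{seclimit}, and the Appendix (Section \ref{appendix}) evaluates it for the cube. These two sections make up the whole proof of the main theorem. Weak separation is treated in Section \ref{secsep}, covering in Section \ref{seccov}, and Proposition \ref{hole} in Section \ref{sechole}.

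\section{Main results}\label{secmain}

Let $V_d$ be the volume of the unit ball in $\R^d$, and let $\Gamma_d$ be the optimal density of a covering of $\R^d$ by unit balls (see Section \ref{appendix}). Our main theorem contains \cite[Theorem 2.8]{RSV} in full.

\begin{theorem}\label{thlimit}
Let $A$ be as in Theorem \ref{thBHRS}; for instance, a convex body in $\R^d$, the sphere $\Sd$, or a spherical cap of any size. Then
$$
\theta(A):=\lim_{N\to\infty}N^{1/d}\rho_A(N)
$$
exists and is positive and finite, and \eqref{limit} holds, with an error $O(s^{-1}\log s)$. In particular,
\begin{equation}\label{cube}
\lim_{s\to\infty}\sigma_{s,d}^{1/s}=\frac1{\theta([0,1]^d)}=\left(\frac{V_d}{\Gamma_d}\right)^{1/d}.
\end{equation}
\end{theorem}

It comes from a comparison that is valid for each $N$.

\begin{theorem}\label{thcompare}
If $A$ is an infinite compact $d$-homogeneous set and $s>d$, then for all positive integers $N$ and $k$,
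\begin{equation}\label{compare}
\frac1{\rho_A(N)^s}\le\PP_s(A;N)\le C_s\,\frac Nk\cdot\frac1{\rho_A(N+k)^s}.
\end{equation}
\end{theorem}

The left inequality is well known. The proof of the right one is a discrete relative of the upper bound in \cite{ES}, where the potential is averaged over $A$ with small balls removed. We average instead over points chosen as in the familiar farthest-point algorithm \cite{G}.

We now turn to the optimal configurations themselves.

\begin{theorem}\label{thsep}
Suppose that $A$ is a convex body and $s>d$, or that $A=\Sd$ and $\max\{0,d-2\}<s<d$. There is an $\eta_s>0$ such that, for every $N$, every optimal configuration $\omega_N^*$ and every point $z$,
$$
\#\big(\omega_N^*\cap B(z,\eta_sN^{-1/d})\big)\le d.
$$
For $s\ge d+1$ one can take $\eta_s=c\,s^{-3}$ with $c=c(A)>0$, so that $\eta_s^{1/s}\to1$.
\end{theorem}

In \cite[Theorems 2.3 and 2.5]{RSV} the bound is $2d-1$, bodies in $\R^d$ other than the cube must be strongly convex, and the cube requires $s>3d-4$. We keep the idea from \cite{RSV} of spreading out a cluster. The use of a regular simplex for this, and of projection onto a convex set, should be credited to \cite{HPS}, and we claim no novelty for the Euclidean case.

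\begin{theorem}\label{thcov}
If $A$ is a convex body and $s>d$, then there is a constant $R_s$ such that, for every $N$ and every optimal configuration $\omega_N^*$,
$$
\rho_A(N)\le\rho_A(\omega_N^*)\le R_s\,\rho_A(N).
$$
Moreover, $R_s=1+O(s^{-1}\log s)$ as $s\to\infty$.
\end{theorem}

For convex bodies this gives \cite[Corollaries 2.7 and 2.9]{RSV}, the latter in a form that is uniform in $N$. Without convexity we can prove the following.

\begin{prop}\label{propgen}
Let $A\subset X$ be any body, let $s>d$, and let $\omega_N^*$ be optimal.
\begin{enumerate}
\item The conclusion of Theorem \ref{thsep} holds for all $z$ with $X\cap B(z,N^{-1/d})\subset A$.
\item For $N\ge2$, every ball of radius $N^{-1/d}$ contains at most $C(\log N)^{s/(s-d)}$ points of $\omega_N^*$, and $\rho_A(\omega_N^*)\le CN^{-1/d}(\log N)^{s/(s-d)^2}$, where $C=C(A,s)$.
\end{enumerate}
\end{prop}

\begin{rem*}
Weak separation and its two covering corollaries are also asserted in \cite{RSV} for caps larger than a hemisphere. We do not recover these assertions beyond Proposition \ref{propgen}, and the argument given for them appears to be incomplete. The proof of \cite[Corollary 5.2]{RSV} is written for the cap $\{x\in\mathbb S^2\colon x(1)\ge t_0\}$ with $t_0\ge0$. For a cluster at $(\hat t,0,\sqrt{1-\hat t^2})$ near the rim, it uses the estimate
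$$
\tilde y(1)\sqrt{1-\hat t^2}-\tilde y(3)\,\hat t\ge-\ep-c\ep^2
$$
at an unknown point $\tilde y$ of the cap, with $\ep$ of order $N^{-1/2}$. If $\hat t=t_0<0$ and $\tilde y=(t_0,0,-\sqrt{1-t_0^2})$, the left side is the negative constant $2t_0\sqrt{1-t_0^2}$. Theorem \ref{thlimit} does not rely on separation and holds for these caps as well.
\end{rem*}

\section{Proof of the best covering limit}\label{seclimit}

In this section $A$ is $d$-homogeneous and $s>d$. We start with a standard estimate.

\begin{lemma}\label{tail}
Let $Z\subset A$ be a finite multiset with at most $M$ points in each set of diameter less than $r$. If $|x-z|\ge\rho\ge r$ for all $z\in Z$, then
$$
\sum_{z\in Z}\frac1{|x-z|^s}\le C_sM\left(\frac\rho r\right)^d\frac1{\rho^s}.
$$
\end{lemma}

\begin{proof}
For $j\ge0$, the points of $Z$ with $2^j\rho\le|x-z|<2^{j+1}\rho$ form a set of diameter at most $2^{j+2}\rho$. There are at most $MD(2^{j+2}\rho/r)^d$ of them, and each contributes at most $(2^j\rho)^{-s}$. Now sum over $j$.
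\end{proof}

\begin{proof}[Proof of Theorem \ref{thcompare}]
Each $y\in A$ is within $\rho_A(N)$ of some point of a best covering configuration. This gives the left inequality.

For the right one, take any $\omega_N\subset A$ and put $r:=\rho_A(N+k)>0$. No configuration with at most $N+k$ points has covering radius less than $r$. So we can choose $y_1,\ldots,y_k\in A$ in turn, each at distance at least $r$ from $\omega_N$ and from the points chosen before it. Lemma \ref{tail}, with $Z=\{y_1,\ldots,y_k\}$, $M=1$ and $\rho=r$, applies to every $x\in\omega_N$. Therefore
$$
k\,P_s(A;\omega_N)\le\sum_{i=1}^kU(y_i;\omega_N)=\sum_{x\in\omega_N}\sum_{i=1}^k\frac1{|x-y_i|^s}\le\frac{NC_s}{r^s}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thlimit}]
Let $\theta_-$ and $\theta_+$ be the lower and upper limits of $n^{1/d}\rho_A(n)$. By Theorem \ref{thBHRS},
$$
L_s:=\lim_{N\to\infty}N^{1/d}\PP_s(A;N)^{-1/s}=\left(\frac{\sigma_{s,d}}{\HH_d(A)^{s/d}}\right)^{-1/s}\in(0,\infty).
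$$
The left inequality in \eqref{compare} gives $L_s\le\theta_-$. For large $n$, apply the right one with $k=\lceil n/s\rceil$ and $N=n-k$. Since $N/k\le s$, we get $\rho_A(n)\le(sC_s)^{1/s}\PP_s(A;N)^{-1/s}$. Since $N/n\to1-1/s$, it follows that
$$
L_s\le\theta_-\le\theta_+\le q_sL_s,\qquad q_s:=(1-1/s)^{-1/d}(sC_s)^{1/s}.
$$
Any one value of $s$ shows that $0<\theta_-\le\theta_+<\infty$. As $s\to\infty$, the constant $C_s$ stays between $1$ and $2\cdot4^dD$, so $q_s=1+O(s^{-1}\log s)$. Hence $\theta_-=\theta_+=\theta(A)$ and $\theta(A)/q_s\le L_s\le\theta(A)$. This proves \eqref{limit} with the stated error. Taking $A=[0,1]^d$ gives the first equality in \eqref{cube}. The second is Lemma \ref{density}.
\end{proof}

\section{Weak separation for convex bodies in $\R^d$ and $\Sd$}\label{secsep}

We spread a cluster out in $X$, ignoring the boundary of $A$, and then bring the new points back into $A$. The first lemma says that the second step costs nothing.

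\begin{lemma}\label{fold}
If $A\subset X$ is a convex body and $x\in X$, then there is an $x'\in A$ with $|x'-y|\le|x-y|$ for all $y\in A$.
\end{lemma}

\begin{proof}
The points $x'\in X$ satisfying these inequalities form a nonempty compact set. Choose one nearest to a fixed interior point $y_0$ of $A$. If $x'\notin A$, then some half-space or hemisphere $H\supset A$ omits $x'$. Reflection in $\partial H$ takes $x'$ no farther from any point of $A$ and strictly closer to $y_0$, a contradiction.
\end{proof}

For $s>\max\{0,d-2\}$ put $S:=s+2$ and $\lambda:=\min\{1,(S-d)/d\}>0$.

\begin{lemma}\label{split}
Let $0<R_0\le1$, $\ep:=\lambda R_0/(28S^2)$ and $\delta:=\lambda\ep/(2S)$. Suppose $x_0,\ldots,x_d\in X$ lie in a ball of radius $\delta/4$. Then there are $p,\tilde x_0,\ldots,\tilde x_d\in X$ with $|x_i-p|\le\delta$ and $|\tilde x_i-p|=\ep$ such that
$$
\sum_{i=0}^d\frac1{|y-\tilde x_i|^s}>\sum_{i=0}^d\frac1{|y-x_i|^s}\qquad\text{for all $y\in X$ with $|y-p|\ge R_0$.}
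$$
\end{lemma}

\begin{proof}
Set $\kappa=0$ for $\R^d$ and $\kappa=1$ for $\Sd$, and let $\langle\cdot\rangle$ denote the average over $i=0,\ldots,d$. Let $p$ be the point of $X$ nearest to the centroid $\langle x_i\rangle$. The centroid is within $\delta/2$ of every $x_i$, hence also of $p$, and so $|x_i-p|\le\delta$. Let $v_0,\ldots,v_d$ be unit vectors forming a regular simplex in the tangent space $T$ of $X$ at $p$. Then $\langle v_i\rangle=0$ and $\langle(w\cdot v_i)^2\rangle=|w_T|^2/d$, where $w_T$ is the projection of a vector $w$ on $T$. Define
$$
\tilde x_i:=p+\alpha v_i-\frac{\kappa\ep^2}2\,p,\qquad\alpha^2:=\ep^2\left(1-\frac{\kappa\ep^2}4\right).
$$
These points lie in $X$ at distance $\ep$ from $p$.

Fix $y$ and put $w:=y-p$, $R:=|w|\ge R_0$ and $q:=\kappa R^2/4\in[0,1]$. Let $u_i$ stand for either $x_i-p$ or $\tilde x_i-p$. In both cases $\langle u_i\rangle$ is orthogonal to $T$. On the sphere we have $p\cdot u_i=-|u_i|^2/2$ and $p\cdot w=-R^2/2$. So in both spaces
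\begin{equation}\label{geom}
\langle w\cdot u_i\rangle=q\langle|u_i|^2\rangle,\qquad|w_T|^2=(1-q)R^2.
\end{equation}

For $|u|\le R/S$, Taylor's formula for $g(t):=|w-tu|^{-s}$ on $[0,1]$ gives
\begin{equation}\label{taylor}
\frac{R^s}{|w-u|^s}=1+\frac s{2R^2}\left[2\,w\cdot u-|u|^2+S\,\frac{(w\cdot u)^2}{R^2}+E\right],\qquad|E|\le\frac{13S^2|u|^3}R.
\end{equation}
Here we used $|g'''(t)|\le sS(S+5)|u|^3|w-tu|^{-s-3}$, together with $S+5\le7S/2$ and $(1-1/S)^{-S-1}\le4e<11$. By \eqref{geom}, the average of the bracket over $u=u_0,\ldots,u_d$ is
$$
\Phi=(2q-1)\langle|u_i|^2\rangle+\frac S{R^2}\langle(w\cdot u_i)^2\rangle+\langle E_i\rangle.
$$
For the old points,
$$
\Phi\le\delta^2\left(1+S+\frac{13S^2\delta}R\right)\le2S\delta^2\le\frac{\lambda\ep^2}4.
$$
For the new points, $\langle(w\cdot u_i)^2\rangle\ge\alpha^2(1-q)R^2/d$. Also $\alpha^2\ge\ep^2(1-\ep/R)$, because $R\le2$ on the sphere. Hence
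$$
\Phi\ge\ep^2\left(q+(1-q)\frac{S-d}d-\frac{14S^2\ep}R\right)\ge\frac{\lambda\ep^2}2.
$$
The lemma now follows from \eqref{taylor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thsep} and Proposition \ref{propgen}(1)]
Take $R_0:=c_sN^{-1/d}/2$, with $c_s$ from Proposition \ref{hole}. Then $\delta/4=\eta_sN^{-1/d}$, where
$$
\eta_s:=\frac{\lambda^2c_s}{448\,S^3}.
$$
For $s\ge d+1$ this is at least $c(A)s^{-3}$.

Suppose that $B(z,\delta/4)$ contains points $x_0,\ldots,x_d$ of $\omega_N^*$. Take $p$ and $\tilde x_i$ from Lemma \ref{split}, and let $x_i'\in A$ be given by Lemma \ref{fold} for $x=\tilde x_i$. In the setting of Proposition \ref{propgen}(1) we have $|\tilde x_i-z|<\ep+2\delta<N^{-1/d}$, so we simply take $x_i':=\tilde x_i\in A$.

Let $\omega_N'$ be $\omega_N^*$ with each $x_i$ replaced by $x_i'$, and let $y$ minimize $U(\cdot\,;\omega_N')$ on $A$. By Proposition \ref{hole}, $|y-\tilde x_0|\ge|y-x_0'|\ge2R_0$, and so $|y-p|\ge R_0$. The two lemmas give
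$$
\sum_{i=0}^d\frac1{|y-x_i'|^s}\ge\sum_{i=0}^d\frac1{|y-\tilde x_i|^s}>\sum_{i=0}^d\frac1{|y-x_i|^s}.
$$
Adding the finite contribution of the unchanged points, we obtain
$$
P_s(A;\omega_N')=U(y;\omega_N')>U(y;\omega_N^*)\ge P_s(A;\omega_N^*),
$$
which contradicts optimality.
\end{proof}

\section{Proofs of the covering estimates}\label{seccov}

Let $A$ be a body and $s>d$. By $d$-homogeneity, a nonempty compact set $F\subset A$ of diameter at most $R$ satisfies
\begin{equation}\label{net}
\rho_F(m)\le R\,(D/m)^{1/d},\qquad m\ge1;
\end{equation}
for $m<D$ this is trivial. Also, a ball of radius $r$ meets $X$ in a set of measure $O(r^d)$, while $\HH_d(A)>0$. Hence there are constants $a\in(0,1]$ and $b$, depending only on $A$, such that
\begin{equation}\label{order}
aN^{-1/d}\le\rho_A(N)\le bN^{-1/d}.
\end{equation}
With $k=N$ in \eqref{compare}, this yields
\begin{equation}\label{upper}
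\PP_s(A;N)\le C_s\,a^{-s}(2N)^{s/d}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thcov}]
As in \cite{RSV}, which follows \cite{HSW}, we evaluate the potential at the center of the largest hole. Suppose that $\omega_N^*$ has at most $M$ points in every ball of radius $r=\eta N^{-1/d}$, where $\eta\le a$. Then $\rho:=\rho_A(\omega_N^*)\ge r$ by \eqref{order}. Choose $y\in A$ at distance $\rho$ from $\omega_N^*$. By \eqref{compare} and Lemma \ref{tail},
$$
\rho_A(N)^{-s}\le\PP_s(A;N)\le U(y;\omega_N^*)\le C_sMr^{-d}\rho^{d-s}.
$$
Rearranging and using \eqref{order}, we get
\begin{equation}\label{ratio}
\frac{\rho_A(\omega_N^*)}{\rho_A(N)}\le\left(C_sM(b/\eta)^d\right)^{1/(s-d)}.
\end{equation}
By Theorem \ref{thsep} we may take $M=d$ and $\eta=\min\{a,\eta_s\}$. The right side is then $1+O(s^{-1}\log s)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propgen}(2)]
Put $h:=N^{-1/d}$ and suppose that $B(z,h)$ contains $n\ge1$ points of $\omega_N^*$. Let $A_k:=\{y\in A\colon|y-z|\le2^kh\}$, and choose $K\ge1$ with $K=O(\log N)$ and $A_K=A$. We may assume that $m:=\lfloor n/K\rfloor\ge1$. Remove the $n$ points. Insert a best $m$-point covering of each of $A_1,\ldots,A_K$, together with $n-Km$ arbitrary points of $A$.

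Given $y\in A$, let $k\ge1$ be least with $y\in A_k$. By \eqref{net}, the inserted points contribute at least $(m/D)^{s/d}(2^{k+1}h)^{-s}$ to the potential at $y$. If $k\ge2$, the removed points contributed at most $n(2^{k-2}h)^{-s}$. Suppose that $m^{s/d}>C'n$ for a large constant $C'=C'(A,s)$. Then the new potential exceeds $\PP_s(A;N)$ at every $y\in A$: for $k\ge2$ by this comparison, and for $k=1$ by \eqref{upper}. That is impossible. Hence $\lfloor n/K\rfloor^{s/d}\le C'n$, which gives $n=O(K^{s/(s-d)})$. The covering estimate follows from \eqref{ratio} with $\eta=a$.
\end{proof}

\section{Proof of Proposition \ref{hole}}\label{sechole}

\begin{proof}[Proof for $s>d$]
For $x\in\omega_N$ we have $|y^*-x|^{-s}\le P_s(A;\omega_N)\le\PP_s(A;N)$. By \eqref{upper}, we can take $c_s=a\,2^{-1/d}C_s^{-1/s}$, which is bounded below for $s\ge d+1$.
\end{proof}

\begin{proof}[Proof for $A=\Sd$ and $\max\{0,d-2\}<s<d$]
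Let $\nu$ be normalized surface measure. The integral $\gamma:=\int|x-y|^{-s}\,d\nu(y)$ is finite and does not depend on $x\in\Sd$. Integrating the potential shows that $P:=P_s(\Sd;\omega_N)\le\gamma N$. Put
$$
h:=N^{-1/d},\qquad f(x):=\left(|x-y^*|^2+h^2\right)^{-s/2}.
$$

We first write $f$ as the potential of a positive measure, by the classical Kelvin transform (cf.\ \cite{L}). Choose $t>1$ with $(t-1)^2=th^2$ and set $z:=ty^*$, so that $f(x)=t^{s/2}|x-z|^{-s}$ on $\Sd$. The inversion $J$ with center $z$ and radius $\sqrt{t^2-1}$ is an involution of $\Sd$, and
$$
|Jx-Jy|=\frac{(t^2-1)|x-y|}{|x-z|\,|y-z|}.
$$
With $\nu'$ the image of $\nu$ under $J$, we have for $x\in\Sd$
$$
\gamma=\int\frac{d\nu'(y)}{|Jx-Jy|^s}=\frac{|x-z|^s}{(t^2-1)^s}\int\frac{|y-z|^s}{|x-y|^s}\,d\nu'(y).
$$
Thus $f(x)=\int|x-y|^{-s}\,d\mu(y)$ on $\Sd$ for a finite positive measure $\mu$ on $\Sd$. Integrating in $x$ gives $\gamma\mu(\Sd)=\int f\,d\nu$. Since $\nu(B(y^*,r))=O(r^d)$ and $d-2<s<d$,
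$$
\gamma\big(1-\mu(\Sd)\big)\le\int\min\left\{\frac1{|x-y^*|^s},\ \frac{sh^2}{2|x-y^*|^{s+2}}\right\}d\nu(x)\le Ch^{d-s},
$$
where $C=C(s,d)$.

Now fix $x_j\in\omega_N$. Using $f(x_j)\le h^{-s}$, and $f(x_i)\le|x_i-y^*|^{-s}$ for $i\ne j$, we obtain
$$
\mu(\Sd)P\le\int U(y;\omega_N)\,d\mu(y)=\sum_{i=1}^Nf(x_i)\le P-\frac1{|x_j-y^*|^s}+\frac1{h^s}.
$$
Therefore $|x_j-y^*|^{-s}\le h^{-s}+CNh^{d-s}=(1+C)h^{-s}$.
\end{proof}

\section{Appendix: the thinnest covering of $\R^d$}\label{appendix}

The density of a family $\mathcal B$ of unit balls is
$$
\Delta(\mathcal B):=\lim_{R\to\infty}\frac1{(2R)^d}\sum_{B\in\mathcal B}\HH_d\big(B\cap[-R,R]^d\big),
$$
when the limit exists, and $\Gamma_d$ is the infimum of $\Delta(\mathcal B)$ over the families that cover $\R^d$. Let $Q:=[0,1]^d$. The existence of $\theta(Q)$ was proved in Section \ref{seclimit}. Its value is classical, and we give the usual argument, as in the appendix of \cite{RSV}.

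\begin{lemma}\label{density}
$\Gamma_d=V_d\,\theta(Q)^d$.
\end{lemma}

\begin{proof}
Let $r>\rho_Q(N)$. Cover $Q$ by $N$ balls of radius $r$, translate them by $\mathbb Z^d$, and dilate by $1/r$. The result is a periodic covering of $\R^d$ by unit balls with density at most $V_dNr^d$. Hence $\Gamma_d\le V_dN\rho_Q(N)^d$ for all $N$, and so $\Gamma_d\le V_d\theta(Q)^d$.

Conversely, take a covering of finite density $\Delta$, and let $n=n(R)$ be the number of its balls that meet $[-R,R]^d$. These balls lie in $[-R-2,R+2]^d$, so $nV_d\le(\Delta+o(1))(2R)^d$. They cover $[-R,R]^d$, so $n\to\infty$. They still cover this cube after their centers are projected onto it, so rescaling gives $\rho_Q(n)\le1/(2R)$. Thus $V_d\,n\rho_Q(n)^d\le\Delta+o(1)$, and letting $R\to\infty$ we obtain $V_d\theta(Q)^d\le\Delta$.
\end{proof}

\end{document}
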